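\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}

\title[Cherednik, Hecke and quantum algebras are Frobenius]{A short proof that Cherednik, Hecke and quantum algebras are free Frobenius extensions}
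\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown, Gordon and Stroppel proved that rational Cherednik algebras at $t=0$, graded and affine Hecke algebras, and three kinds of quantum group at a root of unity are free Frobenius extensions of central subalgebras. They also decided which of these extensions are symmetric. We give a short proof for all six families. In five of them the Frobenius form and its Nakayama automorphism are read off from a single quotient, by means of a grading or a coproduct. For the affine Hecke algebra both are written down directly. The quantised function algebra is treated without localisation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
This note is about the following algebras $R$. Each is free of finite rank over the central subalgebra $\Z$ named beside it.
\begin{enumerate}[(I)]
\item The rational Cherednik algebra $\bH_{0,c}$ of a complex reflection group $W\subset GL(V)$, over $S(V)^W\otimes S(V^*)^W$.
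\item A graded Hecke algebra $\bH_{gr}$ of such a group, over its centre.
\item The extended affine Hecke algebra $\cH$ of a Weyl group, over its centre.
\item The quantised enveloping algebra $\cU_\epsilon(\g)$ at an $l$-th root of unity, over its $l$-centre.
\item The quantum Borel $\cU_\epsilon(\g)^{\geq0}$, over its $l$-centre.
\item The quantised function algebra $\cO_\epsilon[G]$, over $\cO[G]$.
\end{enumerate}
Brown, Gordon and Stroppel \cite{BGS} showed that $\Hom_\Z(R,\Z)$ is in each case a free $R$-module of rank one, and studied the Nakayama automorphism $\nu$ which governs its bimodule structure. Their method is to take one coefficient in a PBW-basis and follow it through the commutation relations of $R$. Our aim is a proof which avoids nearly all of this calculation.

\subsection{}\label{results}
Here is the full statement. By a \emph{fibre} of $R$ we mean a quotient $R/\m R$, where $\m$ is a maximal ideal of $\Z$.

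\begin{theorem}
Each of the pairs {\rm (I)--(VI)} is a free Frobenius extension, so all fibres are Frobenius algebras. For a suitable Frobenius form the following hold.
\begin{enumerate}[\rm (I)]
\item {\rm (Theorem \ref{cherednik})} $\nu$ is the identity.
\item {\rm (Theorem \ref{graded})} The centre is isomorphic to $S(V)^W$. The automorphism $\nu$ fixes $V$, and $\nu(w)=\det(w)w$ for $w\in W$.
\item {\rm (Theorem \ref{affine})} $\nu(\theta_x)=\theta_{w_0x}$ and $\nu(T_s)=q_s-1-T_{w_0sw_0}$.
\item {\rm (Theorem \ref{envelope})} $\nu$ is the identity.
\item {\rm (Theorem \ref{borel})} $\nu(E_\alpha)=E_\alpha$ and $\nu(K_\la)=\epsilon^{(2\rho,\la)}K_\la$.
\item {\rm (Theorem \ref{function})} $\nu(f)(x)=f(K_{2\rho}xK_{2\rho})$.
\end{enumerate}
In cases {\rm (I)} and {\rm (IV)} all fibres are symmetric and $R$ is a Calabi--Yau $\Z$-algebra. In the other four cases $\nu$ is not inner, and the fibres need not be symmetric.
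\end{theorem}

Case (I) contains the solution of \cite[Problem 6]{Ro}. The formula in (III) is not given in \cite{BGS}. In (VI) that paper first inverts a function $z\in\cO[G]$; here one can take $z=1$.

\subsection{}
The algebras (I) and (II) are deformations of skew group algebras, for which everything is evident. The deformation parameter has degree $2$, while the generators have degree at most $1$. So the form lifts by the graded Nakayama lemma, and there is no room for $\nu$ to change on the generators. The algebras (IV)--(VI) are Hopf algebras. For them the coproduct spreads the integral of one fibre over the whole algebra, and all that is left to find is one character of that fibre. In case (III) the form is the coefficient of $T_{w_0}$ followed by the Weyl character formula, and $\nu$ comes from a calculation in rank one.

We quote the standard basis theorems and central subalgebras for these algebras, but no result of \cite{BGS}. In particular we determine the centre in case (II), which is established there using spherical subalgebras, Harrison cohomology and PI theory.

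\subsection{}
Parts of the theorem have other proofs, and we borrow from several of them.

Lifting the Frobenius property from an associated graded algebra goes back to Bongale \cite{Bo}, and Launois and Topley \cite{LT} prove a general transfer theorem for extensions. Shen and Lu \cite{SL} use homogenisation to study Nakayama automorphisms of PBW deformations, and Braun \cite{Br} gives a homological approach to symmetry. For (I), Thiel \cite{Th} shortens the original argument by checking symmetry first and then exhibiting dual bases, while Bonnaf\'e and Rouquier \cite[A.4]{BR} give a criterion for lifting symmetrising forms through a filtration. These arguments are already short. What we gain over them is that nothing has to be checked in the deformed algebra, and that the same lines cover the non-symmetric case (II). On the centre in (II) see also Gehles \cite{Ge}. The idea of killing a bracket by counting degrees is that of Etingof and Ginzburg \cite{EG}.

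For (III) with equal parameters, Cautis and Ollivier \cite{CO} obtain the Frobenius property and $\nu$ from a rigid dualising complex, without an explicit form. A form like ours occurs for nil affine Hecke algebras of type $A$ in \cite[3.1]{Ro2}.

The Frobenius property in (IV)--(VI) follows from work of Kreimer and Takeuchi \cite{KT}, and Brown and Zhang \cite{BZ} describe $\nu$ through dualising complexes. The route through \cite{KT} is set aside in \cite[2.5]{BGS} as giving neither an explicit form nor direct access to $\nu$. Proposition \ref{hopf} shows that the classical calculation with integrals (compare \cite{KT,FMS}) gives both in a few lines. We claim no novelty for that calculation, nor for the integrals of the small quantum groups, which are well known.

\subsection{}
Algebras are unital and defined over $\C$. The groups $W$ and the Lie algebras $\g$ are non-trivial. The identity of a group is $e$, and ${}^wf$ denotes the action of a group element $w$ on $f$.

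\section{Frobenius extensions and three ways to produce them}

\subsection{Definitions}\label{def}
Let $R$ be free of finite rank over a central subalgebra $\Z$, with basis $(b_i)$, and put $R^\vee=\Hom_\Z(R,\Z)$. Call $\Phi\in R^\vee$ a \emph{Frobenius form} if the matrix $(\Phi(b_ib_j))$ is invertible over $\Z$. If such a form exists, $R$ is a \emph{free Frobenius extension} of $\Z$.

This matrix and its transpose represent the maps $R\to R^\vee$ given by $y\mapsto\Phi(y\,\cdot\,)$ and $y\mapsto\Phi(\,\cdot\,y)$. So $\Phi$ is a Frobenius form as soon as one of the two maps is onto. That is the case if there are finitely many $x_i,y_i\in R$ such that
\begin{equation}\label{reproduce}
x=\sum_i x_i\,\Phi(y_ix)\ \text{ for all }x,\qquad\text{or}\qquad x=\sum_i x_i\,\Phi(xy_i)\ \text{ for all }x,
\end{equation}
since any $f\in R^\vee$ is then the image of $\sum_i f(x_i)y_i$.

\subsection{The Nakayama automorphism}\label{nak}
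A Frobenius form determines a $\Z$-algebra automorphism $\nu$ of $R$ by
$$\Phi(xy)=\Phi(\nu(y)x).$$
The other Frobenius forms are the $\Phi(u\,\cdot\,)$ with $u$ a unit, and their automorphisms are $u^{-1}\nu(\,\cdot\,)u$. The extension is \emph{symmetric} if $\nu$ is inner, in which case the form can be chosen so that $\nu$ is the identity. Both $\Phi$ and $\nu$ pass to quotients and localisations of $\Z$.

Inner automorphisms fix every algebra map $\chi:R\to\C$. Hence if $\chi\nu\neq\chi$, then neither the extension nor its fibre at $\Z\cap\ker\chi$ is symmetric.

Finally, suppose that $\Z$ is a regular affine domain of dimension $d$, that the extension is symmetric, and that $R$ has finite global dimension. Then $R$ is a Calabi--Yau $\Z$-algebra of dimension $d$ \cite[Theorems 3.1 and 3.2]{IR}. That is, $\Hom(X,Y[d])$ is naturally the Matlis dual of $\Hom(Y,X)$ in the bounded derived category of $R$-modules of finite length.

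\subsection{Rings of invariants}\label{inv}
We treat two situations together.
\begin{enumerate}[(a)]
\item $\Gamma\subset GL(U)$ is a finite complex reflection group, $A=S(U)$, and $x_1,\dots,x_n$ is a basis of $U$.
\item $\Gamma$ is a Weyl group, $A$ is the group algebra of its weight lattice, and $x_1,\dots,x_n\in A$ correspond to the fundamental weights.
\end{enumerate}
The following facts are classical; see \cite[V.5, VI.3]{Bou}, \cite{St60}, \cite[Lemma 8.2]{St65} and \cite{St75}. The ring $A^\Gamma$ is a polynomial ring $\C[f_1,\dots,f_n]$, and $A$ is free of finite rank over it. In (a) the $f_i$ and a basis can be taken homogeneous, and in (b) we take the fundamental characters for the $f_i$. Let $J=\det(\partial f_i/\partial x_j)$, multiplied in case (b) by $x_1\cdots x_n$. Then ${}^wJ=\det(w)^{-1}J$ for $w\in\Gamma$, and $J$ divides every element of $A$ which transforms in this way. In (b), $J$ is the Weyl denominator. In (a), $J$ is a non-zero scalar multiple of $\prod x^{m-1}$, where $\C x$ runs over the root lines in $U$ and $m$ is the order of the cyclic group generated by the reflections with root $x$.

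Consequently
$$\partial(f)=\sum_{w\in\Gamma}{}^w(f/J)=J^{-1}\sum_{w\in\Gamma}\det(w)\,{}^wf$$
defines an $A^\Gamma$-linear map $A\to A^\Gamma$, homogeneous in case (a), and
\begin{equation}\label{skew}
\partial({}^wf)=\det(w)^{-1}\partial(f).
\end{equation}
The next lemma is also classical. We include the determinantal proof, which belongs to the theory of complete intersections \cite{SS}.

\begin{lemma}
There are finitely many $a_k,a^k\in A$ such that $f=\sum_ka_k\,\partial(a^kf)$ for all $f\in A$.
\end{lemma}

\begin{proof}
In $A\otimes A$ write $f_i\otimes1-1\otimes f_i=\sum_jb_{ij}(x_j\otimes1-1\otimes x_j)$, and apply the ring map $a\otimes b\mapsto a\cdot{}^wb$. For $w=e$ the matrix $(b_{ij})$ becomes $(\partial f_i/\partial x_j)$. For $w\neq e$ it becomes a matrix which kills the non-zero vector $(x_j-{}^wx_j)$. Let $\sum_ka_k\otimes a^k$ be $\det(b_{ij})$, multiplied in case (b) by $x_1\cdots x_n\otimes1$. Then $\sum_ka_k\cdot{}^wa^k=\delta_{w,e}J$. Multiply by ${}^w(f/J)$ and sum over $w$.
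\end{proof}

\subsection{Graded algebras}\label{lift}
Let $R$ be non-negatively graded, with a finite homogeneous basis over a graded central subalgebra $\Z$. Let $\tau\in\Z$ be homogeneous of positive degree.

\begin{lemma}
Let $\ov\Phi$ be a homogeneous Frobenius form for $R/\tau R$ over $\Z/\tau\Z$, with Nakayama automorphism $\ov\nu$. Then $\ov\Phi$ has a homogeneous lift $\Phi\in R^\vee$, and any such lift is a Frobenius form. Its Nakayama automorphism $\nu$ preserves degrees and induces $\ov\nu$. In particular $\nu=\ov\nu$ in all degrees smaller than that of $\tau$.
\end{lemma}

\begin{proof}
To obtain $\Phi$, lift the values of $\ov\Phi$ on the basis. The cokernel $C$ of $y\mapsto\Phi(y\,\cdot\,)$ is graded, is bounded below, and satisfies $C=\tau C$. So $C=0$. The two isomorphisms $R\to R^\vee$ of \ref{def} are homogeneous of the same degree, so $\nu$ preserves degrees. Its defining identity reduces modulo $\tau$ to that of $\ov\nu$. Below the degree of $\tau$ the map $R\to R/\tau R$ is bijective.
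\end{proof}

\subsection{Deformations of skew group algebras}\label{pbw}
Let $W\subset GL(U)$ be finite, and let $\kappa:\bigwedge^2U\to\C W$ be linear. Let $H$ be generated by $U$ and $\C W$ subject to
\begin{equation}\label{drinfeld}
wuw^{-1}={}^wu,\qquad[u,u']=\kappa(u,u').
\end{equation}
We assume the \emph{PBW property}: the ordered monomials in a basis of $U$, multiplied by the elements of $W$, form a basis of $H$. Thus $\gr H=S(U)*W$ for the filtration by degree in $U$.

Let $\widetilde H\subset H[\hbar]$ be the subalgebra generated by $W$, $\hbar U$ and $\tau=\hbar^2$, graded by powers of $\hbar$. Since $[\hbar u,\hbar u']=\tau\kappa(u,u')$, the same monomials formed in $\hbar U$ and $W$ are a $\C[\tau]$-basis of $\widetilde H$. Hence
$$\widetilde H/\tau\widetilde H=S(U)*W,\qquad\widetilde H/(\tau-1)\widetilde H=H.$$

\begin{proposition}
Suppose that $W$ lies in a finite reflection group $\Gamma\subset GL(U)$ whose basic invariants $f_i$ lift to homogeneous central elements $z_i$ of $\widetilde H$. Then the images of the $z_i$ in $H$ generate a polynomial ring, of which $H$ is a free Frobenius extension with
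$$\nu(u)=u\quad(u\in U),\qquad\nu(w)=\det(w)w\quad(w\in W).$$
The extension is symmetric if and only if $W\subset SL(U)$.
\end{proposition}

\begin{proof}
On $S(U)*W$ put $\ov\Phi(fw)=\delta_{w,e}\,\partial(f)$, where $\partial$ is formed with $\Gamma$. Lemma \ref{inv} gives $x=\sum_{k,w}a_kw\,\ov\Phi(xw^{-1}a^k)$, so $\ov\Phi$ is a homogeneous Frobenius form over $S(U)^\Gamma$. Clearly $\ov\Phi(xu)=\ov\Phi(ux)$, and $\ov\Phi(xw)=\det(w)\ov\Phi(wx)$ by \eqref{skew}. So $\ov\nu$ is given by the displayed formulas.

As $\tau$ is a non-zero-divisor of positive degree, a homogeneous basis of $S(U)*W$ over $S(U)^\Gamma$ lifts to a basis of $\widetilde H$ over the polynomial ring $\C[\tau,z_1,\dots,z_n]$. Now apply Lemma \ref{lift}, noting that $W$ and $\hbar U$ have smaller degree than $\tau$, and set $\tau=1$.

For the last assertion, suppose that $\nu(x)a=ax$ for some unit $a$ and all $x$. The leading term of $a$ commutes with $U$, so it lies in $S(U)$ and is a non-zero-divisor in $S(U)*W$. Then $aa^{-1}=1$ forces it to have degree $0$. Thus $a$ is a scalar and $\nu$ is the identity.
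\end{proof}

\subsection{Hopf algebras}\label{hopf}
Let $H$ be a Hopf algebra with antipode $S$, counit $\triv$ and coproduct $x\mapsto x_1\otimes x_2$ (summation understood). Suppose that $H$ is free of finite rank over a central Hopf subalgebra $\Z$. The fibre $\ov H$ at $\Z\cap\ker(\triv)$ is a finite dimensional Hopf algebra.

We use the theorem of Larson and Sweedler \cite{LS} in the following form. The \emph{right integrals}, that is the $\ov\Lambda\in\ov H$ with $\ov\Lambda x=\triv(x)\ov\Lambda$ for all $x$, form a line. For a non-zero right integral $\ov\Lambda$ there is $\psi\in\ov H^*$ with $\psi(\ov\Lambda)=1$ and $x_1\psi(x_2)=\psi(x)1$ for all $x\in\ov H$.

Since $x\ov\Lambda$ is again a right integral, the rule $x\ov\Lambda=\mu(x)\ov\Lambda$ defines an algebra map $\mu:\ov H\to\C$, the \emph{modular character}.

\begin{proposition}
The map $\Phi(x)=x_1\psi(\ov{x}_2)$ is a Frobenius form for $H$ over $\Z$, and
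$$\nu^{-1}(x)=S^2(x_1)\,\mu(\ov{x}_2).$$
If $\mu\neq\triv$, then neither the extension nor the fibre $\ov H$ is symmetric.
\end{proposition}

\begin{proof}
The map $\Phi$ is $\Z$-linear because $\ov z=\triv(z)$ for $z\in\Z$. We check that $y=\Phi(x)$ lies in $\Z$. The property of $\psi$ gives $y_1\otimes\ov y_2=y\otimes1$. The map
$$H\otimes\ov H\longrightarrow H\otimes_\Z H,\qquad a\otimes\ov b\longmapsto aS(b_1)\otimes b_2$$
is well defined, since $S(z_1)\otimes z_2=\triv(z)\,1\otimes1$ in $H\otimes_\Z H$. It turns our identity into $1\otimes y=y\otimes1$. The coordinates of $1$ in a $\Z$-basis of $H$ generate the unit ideal, as no fibre is zero. So there is $p\in H^\vee$ with $p(1)=1$, and applying $p$ to the first factor gives $y=p(y)\in\Z$.

Lift $\ov\Lambda$ to $\Lambda\in H$. Then
$$S(\Lambda_1)\Phi(\Lambda_2x)=S(\Lambda_1)\Lambda_2x_1\,\psi(\ov\Lambda_3\ov x_2)=x_1\psi(\ov\Lambda\,\ov x_2)=x,$$
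which is \eqref{reproduce}. Replacing $x$ by $\nu^{-1}(x)$ we get $\nu^{-1}(x)=S(\Lambda_1)\Phi(x\Lambda_2)$. The values of $\Phi$ are central, and they are fixed by $S^2$ because $\Z$ is a commutative Hopf algebra. Hence
$$\nu^{-1}(x)=S^2\big(\Phi(x\Lambda_2)\big)S(\Lambda_1)=S^2(x_1)\,S\big(\Lambda_1S(\Lambda_2)\big)\,\psi(\ov x_2\ov\Lambda_3)=S^2(x_1)\,\mu(\ov x_2).$$
In particular $\triv(\nu^{-1}(x))=\mu(\ov x)$, and the last assertion follows from \ref{nak}.
\end{proof}

\section{The rational Cherednik algebra}
Here the result follows from Proposition \ref{pbw}, because $W$ acts on $V\oplus V^*$ with determinant one.

\subsection{The PBW-basis and the central subalgebra}
Let $W\subset GL(V)$ be a complex reflection group, and $c$ a conjugation invariant function on its reflections. For each reflection $s$ choose $\alpha_s\in V^*$ and $\check\alpha_s\in V$ spanning the images of $s-1$, with $\alpha_s(\check\alpha_s)=2$. The algebra $\bH=\bH_{0,c}$ is given by \eqref{drinfeld} with $U=V\oplus V^*$, where $\kappa$ vanishes on $\bigwedge^2V$ and $\bigwedge^2V^*$, and
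$$\kappa(x,y)=\sum_sc(s)\,\alpha_s(x)\,y(\check\alpha_s)\,s\qquad(x\in V,\ y\in V^*).$$
It has the PBW property \cite[Theorem 1.3]{EG}, and the subalgebra $\Z=S(V)^W\otimes S(V^*)^W$ is central \cite[Proposition 4.15]{EG}, \cite[Proposition 3.6]{Go}.

\subsection{The theorem for Cherednik algebras}\label{cherednik}

\begin{theorem}
$\bH$ is a symmetric free Frobenius extension of $\Z$. All its fibres are symmetric algebras, and it is a Calabi--Yau $\Z$-algebra of dimension $2\dim V$.
\end{theorem}

\begin{proof}
Take $\Gamma=W\times W$, with $W$ embedded diagonally. Its basic invariants $f$ can be chosen in $S(V)^W$ or $S(V^*)^W$, and they lift to the central elements $\hbar^{\deg f}f$. Since $W\subset SL(V\oplus V^*)$, Proposition \ref{pbw} gives the first statement. The rest follows from \ref{nak}, as $\bH$ inherits finite global dimension from $\gr\bH$ \cite[7.6.18]{MR}.
\end{proof}

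\begin{remark}
Write $\partial_V$ and $\partial_{V^*}$ for the maps of \ref{inv} attached to $W$ acting on $V$ and on $V^*$. The rule
$$\Phi(fwg)=\delta_{w,e}\,\partial_V(f)\,\partial_{V^*}(g)\qquad(f\in S(V),\ g\in S(V^*))$$
defines a homogeneous lift of $\ov\Phi$, so it is a symmetrising form. Let $(a_i),(a^i)$ and $(b_j),(b^j)$ be dual bases for $\partial_V$ and $\partial_{V^*}$. As in \cite{Th}, the identity $\Phi(b^jw^{-1}a^i\cdot x)=\Phi(a^i\,x\,b^jw^{-1})$ shows that the basis dual to $(a_iwb_j)$ is $(\det_V(w)^{-1}\,b^jw^{-1}a^i)$.
\end{remark}

\section{The graded Hecke algebra}
Proposition \ref{pbw} applies again, now with $\Gamma=W$, once enough central elements have been found. We construct them by successive approximation.

\subsection{Graded Hecke algebras}
Let $W\subset GL(V)$ be an irreducible complex reflection group. A \emph{graded Hecke algebra} $\bH_{gr}$ is an algebra \eqref{drinfeld} with $U=V$ which has the PBW property; see \cite[Section 1]{RS}. Write $\widetilde H$ for its homogenisation as in \ref{pbw}. Put $A=S(V)$, let $K$ be the field of fractions of $A$, and let $f_1,\dots,f_n$ be basic invariants of $W$, of degrees $d_1,\dots,d_n$.

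\subsection{The centre}\label{centre}

\begin{proposition}
The $f_i$ lift to homogeneous central elements $z_i$ of $\widetilde H$. Their images generate the centre of $\bH_{gr}$.
\end{proposition}

\begin{proof}
We show that for each $k\geq1$ there are homogeneous lifts $z_i$ which commute with $W$ and satisfy $[z_i,\widetilde H]\subset\tau^k\widetilde H$. Once $2k>d_i+1$, such a $z_i$ commutes with $\hbar V$ for reasons of degree, and so is central.

For $k=1$, average arbitrary homogeneous lifts over $W$. Suppose that the $z_i$ have been found for some $k$. Then $\tau^{-k}[z_i,\,\cdot\,]$ induces a derivation $D_i$ of $A*W$ of degree $d_i-2k$. It kills $W$, and so commutes with conjugation by $W$. We shall alter the $z_i$ so that all the $D_i$ vanish.

\smallskip
\emph{Step 1: we may assume that $D_i(V)\subset A$.} Fix $i$, and write $D_i(x)=\sum_wD^w(x)w$ with $D^w(x)\in A$, for $x\in V$. Applying $D_i$ to $[x,y]=0$ gives
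$$D^w(x)({}^wy-y)=D^w(y)({}^wx-x)\qquad(x,y\in V).$$
So for $w\neq e$ there is a unique $g_w\in K$ with $D^w(x)=g_w({}^wx-x)$ for all $x$. By uniqueness, ${}^ug_w=g_{uwu^{-1}}$ for $u\in W$.

The denominator of $g_w$ divides every ${}^wx-x$. If $w$ is not a reflection, two of these linear forms are independent, and so $g_w\in A$. If $w$ is a reflection, take a basis in which $w=\operatorname{diag}(\zeta,1,\dots,1)$. Then $g_w\in x_1^{-1}A$, and no monomial of $g_w$ involves $x_1^{-1}$ because ${}^wg_w=g_w$. Again $g_w\in A$.

Thus $g=\sum_{w\neq e}g_ww$ is an element of $A*W$ of degree $d_i-2k$ which commutes with $W$, and $D_i(x)-[g,x]=D^e(x)$. Choose a homogeneous lift $\tilde g$ commuting with $W$, and replace $z_i$ by $z_i-\tau^k\tilde g$.

\smallskip
\emph{Step 2: now $D_i=0$.} Each $D_i$ restricts to a derivation of $A$, and $D_i(f_j)=-D_j(f_i)$ since both sides are the class of $\tau^{-k}[z_i,z_j]$. The derivations $\partial/\partial f_i$ of $A^W$ extend uniquely to $K$, and therefore commute with $W$. So
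$$\{x,y\}=\sum_i\frac{\partial x}{\partial f_i}\,D_i(y)$$
is a $W$-equivariant bilinear map $V\times V\to K$, whose values are homogeneous of degree $2-2k\leq0$. For a basis $(x_a)$ of $V$, form the matrices $M=(\partial f_i/\partial x_a)$, $D=(D_i(x_a))$ and $B=(\{x_a,x_b\})$. By the chain rule, $MB=D$ and $MBM^T=(D_i(f_j))$. Hence $B$ is skew-symmetric, and its poles are among the factors of $\det M=J$.

Consider one factor $x_1^{m-1}$ of $J$ as in \ref{inv}. Complete $x_1$ to a basis in which $W$ contains $\operatorname{diag}(\zeta,1,\dots,1)$ with $\zeta$ of order $m$. The $f_i$ are polynomials in $x_1^m,x_2,\dots,x_n$, so $x_1^{m-1}$ divides the first column of $M$. By Cramer's rule, $\{x_a,x_b\}$ has no pole along $x_1$ when $a\neq1$. By skew-symmetry it has none when $a=1$ either.

The values of $\{\,,\}$ are therefore polynomials of degree at most $0$, and $\{\,,\}$ is a $W$-invariant alternating form on $V$. If it were non-zero it would be non-degenerate, as $V$ is irreducible. Every element of $W$ would then have determinant $1$, which is false for a reflection. So $B=0$ and $D=0$, and the induction is complete.

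\smallskip
Finally, the leading term of a central element of $\bH_{gr}$ lies in the centre $A^W$ of $A*W$. Subtracting a polynomial in the images of the $z_i$ therefore lowers its degree. By induction these images generate the centre.
\end{proof}

\subsection{The theorem for graded Hecke algebras}\label{graded}

\begin{theorem}
The centre of $\bH_{gr}$ is isomorphic to $S(V)^W$, and $\bH_{gr}$ is a free Frobenius extension of it. The Nakayama automorphism fixes $V$ and sends $w\in W$ to $\det(w)w$. It is never inner, and the fibres need not be symmetric.
\end{theorem}

\begin{proof}
Combine Propositions \ref{centre} and \ref{pbw}. For the last assertion take $\kappa=0$, and apply \ref{nak} to the character with $\chi(V)=0$ and $\chi(W)=1$.
\end{proof}

In \cite{BGS} the scalar $\det(w)$ appears as $\epsilon_V(w)^{-1}$, where $\epsilon_V$ is the character of $W$ on $\C J$.

\section{The extended affine Hecke algebra}
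For this algebra the form is a composite of two familiar maps, and we compute with it directly.

\subsection{The Bernstein presentation}
Let $W$ be a Weyl group, with length function $\ell$, longest element $w_0$ and weight lattice $X$. Let $v$ be an indeterminate and $L$ a parameter set, and put $q_s=v^{2L(s)}$. Let $A=\C[v^{\pm1}][X]$, with basis $(\theta_x)_{x\in X}$ over $\C[v^{\pm1}]$. The $\C[v^{\pm1}]$-algebra $\cH$ is generated by $A$ and elements $T_w$, $w\in W$. The relations are $T_uT_w=T_{uw}$ when $\ell(uw)=\ell(u)+\ell(w)$, and
\begin{equation}\label{bernstein}
T_s^2=(q_s-1)T_s+q_s,\qquad T_sf={}^sf\,T_s+(q_s-1)\frac{f-{}^sf}{1-\theta_{-\alpha}}
\end{equation}
for $f\in A$ and $s$ the reflection in a simple root $\alpha$. The $T_w$ are a basis of $\cH$ as a left $A$-module, and the centre is $\Z=A^W$ \cite[Propositions 3.6, 3.7 and 3.11]{Lu}. (The variant of \eqref{bernstein} for coroots divisible by $2$ does not arise for the weight lattice.) We use \ref{inv}(b) with scalars extended to $\C[v^{\pm1}]$. In particular $\cH$ is free of finite rank over $\Z$.

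\subsection{The form and its Nakayama automorphism}\label{affine}
Let $\pi:\cH\to A$ be the left $A$-linear map which takes the coefficient of $T_{w_0}$.

\begin{theorem}
$\Phi=\partial\circ\pi$ is a Frobenius form for $\cH$ over $\Z$, and
$$\nu(f)={}^{w_0}f\quad(f\in A),\qquad\nu(T_s)=q_s-1-T_{w_0sw_0}.$$
The extension is not symmetric, and some fibres are not symmetric.
\end{theorem}

\begin{proof}
By \eqref{bernstein}, $T_wf$ equals ${}^wf\,T_w$ plus terms of smaller length. So $\pi(hf)={}^{w_0}f\,\pi(h)$ for $h\in\cH$, and hence $\Phi(hf)=\Phi({}^{w_0}f\,h)$.

If $\ell(u)\leq\ell(w)$, then the lengths of $u$ and $w^{-1}w_0$ add up to at most $\ell(w_0)$, so $\pi(T_uT_{w^{-1}w_0})=\delta_{u,w}$. The matrix $(\pi(T_uT_{w^{-1}w_0}))$ is thus unitriangular over $\C[v^{\pm1}]$, and there are $T^w\in\cH$ with $\pi(T_uT^w)=\delta_{u,w}$ for all $u$ and $w$. Lemma \ref{inv} now gives \eqref{reproduce}:
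$$h=\sum_w\pi(hT^w)\,T_w=\sum_{w,k}a_kT_w\,\Phi\big(h\,T^w\cdot{}^{w_0}a^k\big).$$

Put $r=w_0sw_0$, the reflection in a simple root $\beta$. Let $a$ and $b$ be the coefficients in $h$ of $T_{w_0}$ and of $T_{w_0s}=T_{rw_0}$. By \eqref{bernstein},
$$\pi(hT_s)=(q_s-1)a+b,\qquad\pi(T_rh)={}^rb+(q_r-1)\frac{a-\theta_{-\beta}\,{}^ra}{1-\theta_{-\beta}}.$$
The fraction is fixed by $r$, so \eqref{skew} gives $\Phi(T_rh)=-\partial(b)$. Therefore $\Phi(hT_s)=\Phi((q_s-1-T_r)h)$.

Finally, give $v$ any non-zero complex value for which some $q_s\neq-1$. Choose a character $\chi$ of $X$ with $\chi(\theta_\alpha)=q_{s_\alpha}$ for every simple root $\alpha$. Setting $\chi(T_s)=q_s$ respects the relations, and $\chi(\nu(T_s))=-1$. Now use \ref{nak}.
\end{proof}

\section{The quantised enveloping algebra}
From here on, Proposition \ref{hopf} leaves only the modular character to be found. For $\cU_\epsilon(\g)$ a symmetry forces it to be trivial.

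\subsection{The PBW-basis and the central subalgebra}\label{qsetup}
Let $\g$ be a semisimple Lie algebra, with root and weight lattices $Q\subset P$, and let $2\rho$ be the sum of the positive roots. Short roots satisfy $(\alpha,\alpha)=2$. Let $\epsilon$ be a primitive $l$-th root of unity, where $l>1$ is odd, and prime to $3$ if $\g$ has a summand of type $G_2$.\footnote{In type $G_2$ the condition printed in \cite{BGS} is $l\neq3$. However, the statement made there that $\Z$ is a Hopf subalgebra, and the results on $\cO_\epsilon[G]$ quoted there, need $l$ prime to $3$. Cases (IV) and (V) still make sense for the other values of $l$, and these are covered in \ref{gtwo}.}

The simply connected form $\cU=\cU_\epsilon(\g)$ has generators $E_\alpha,F_\alpha$, for $\alpha$ simple, and $K_\la$, for $\la\in P$. It is graded by $Q$. We use the conventions of \cite[Chapter 4]{Ja}. Thus $K_\la$ is grouplike, $K_\la E_\alpha K_{-\la}=\epsilon^{(\la,\alpha)}E_\alpha$, $K_\la F_\alpha K_{-\la}=\epsilon^{-(\la,\alpha)}F_\alpha$, and
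\begin{equation}\label{coproduct}
\Delta E_\alpha=E_\alpha\otimes1+K_\alpha\otimes E_\alpha,\qquad\Delta F_\alpha=F_\alpha\otimes K_{-\alpha}+1\otimes F_\alpha,\qquad S^2(x)=K_{-2\rho}xK_{2\rho}.
\end{equation}

A reduced expression for $w_0$ orders the positive roots as $\beta_1,\dots,\beta_N$ and provides root vectors $E_{\beta_i}$ and $F_{\beta_i}$. The ordered monomials $F^{\mathbf k}K_\la E^{\mathbf m}$ are a basis of $\cU$. The elements $E_{\beta_i}^l$, $F_{\beta_i}^l$ and $K_{l\la}$ generate a central Hopf subalgebra $\Z$, the \emph{$l$-centre}, which is a regular affine domain of dimension $\dim\g$. The monomials with $0\leq k_i,m_i<l$ and $\la$ in a transversal for $P/lP$ are a $\Z$-basis of $\cU$. For all this see \cite[III.6]{BG}.

The Chevalley involution $\omega$ is the algebra automorphism which exchanges $E_\alpha$ with $F_\alpha$ and inverts each $K_\la$. It sends $E_{\beta_i}$ to a non-zero multiple of $F_{\beta_i}$ \cite[4.6, 8.14]{Ja}, and so preserves $\Z$.

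\subsection{Symmetry}\label{envelope}

\begin{theorem}
$\cU$ is a symmetric free Frobenius extension of $\Z$. All its fibres are symmetric algebras, and it is a Calabi--Yau $\Z$-algebra of dimension $\dim\g$.
\end{theorem}

\begin{proof}
Since $\omega$ preserves $\Z$ and the counit, it acts on $\ov\cU$ and preserves the line of right integrals. Hence $\mu\omega=\mu$, and so $\mu(K_\la)^2=1$. As $K_\la^l=1$ in $\ov\cU$ and $l$ is odd, $\mu(K_\la)=1$. Every character kills $E_\alpha$ and $F_\alpha$, because $\epsilon^{(\alpha,\alpha)}\neq1$. Thus $\mu=\triv$. Proposition \ref{hopf} gives a Frobenius form with $\nu^{-1}=S^2$, which is inner by \eqref{coproduct}. The rest follows from \ref{nak}, since $\cU$ has finite global dimension \cite[Theorem 2.3]{BG97}.
\end{proof}

\section{Quantum Borels}
For the Borel subalgebra an integral can be seen at once, and the modular character is given by its weight.

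\subsection{The central subalgebra}
Let $\cU^{\geq0}$ be the Hopf subalgebra of $\cU$ generated by the $E_\alpha$ and the $K_\la$. It is free over the central Hopf subalgebra $\Z_+=\Z\cap\cU^{\geq0}$, on those elements of the $\Z$-basis in \ref{qsetup} which have $\mathbf k=0$. Put $\bl=(l-1,\dots,l-1)$, and let $\sigma=(l-1)2\rho$ be the weight of $E^{\bl}$.

\subsection{The Nakayama automorphism}\label{borel}

\begin{theorem}
$\cU^{\geq0}$ is a free Frobenius extension of $\Z_+$, and for a suitable form
$$\nu(E_\alpha)=E_\alpha,\qquad\nu(K_\la)=\epsilon^{(2\rho,\la)}K_\la.$$
Neither the extension nor its fibre at the counit is symmetric.
\end{theorem}

\begin{proof}
The fibre at the counit is graded by $Q$, and all its weights are at most $\sigma$. So each $E_\alpha$ kills the non-zero element $\ov\Lambda=E^{\bl}\sum_{\la\in P/lP}K_\la$ from both sides. Moreover $\ov\Lambda K_\la=\ov\Lambda$ and $K_\la\ov\Lambda=\epsilon^{(\sigma,\la)}\ov\Lambda$. Thus $\ov\Lambda$ is a right integral, $\mu(E_\alpha)=0$ and $\mu(K_\la)=\epsilon^{-(2\rho,\la)}$. By Proposition \ref{hopf}, $\nu$ differs from the stated map by the inner automorphism $S^{-2}$, which a change of form removes. Finally $\mu(K_\alpha)=\epsilon^{-2}\neq1$ for a short simple root $\alpha$.
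\end{proof}

\subsection{The remaining orders in type $G_2$}\label{gtwo}
This subsection is needed only if one allows $l$ to be a proper multiple of $3$ when $\g$ has a summand of type $G_2$. Then $\Z$ is no longer a Hopf subalgebra, but it is still central and the bases are unchanged \cite{DK}. The Frobenius property and the formulas for $\nu$ in \ref{envelope} and \ref{borel} follow from Lemma \ref{lift} instead.

By \cite[Proposition 1.7]{DK}, $\cU$ can be filtered so that $\gr\cU$ is a skew polynomial ring in the root vectors over $\C[P]$. In it the $E$'s commute with the $F$'s, and $E_{\beta_i}E_{\beta_j}=\epsilon^{\pm(\beta_i,\beta_j)}E_{\beta_j}E_{\beta_i}$ for $i<j$, with a fixed sign; likewise for the $F$'s. The filtration orders monomials first by height and then lexicographically. As only finitely many relations are involved, it can be replaced by an integer filtration. In this, $K_\la$ has degree $0$, and $E_\beta,F_\beta$ have degree $C\hgt(\beta)$ up to corrections which are small compared with $C$.

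Let $\Phi$ take the coefficient of $m=F^{\bl}E^{\bl}$ in the $\Z$-basis. In $\gr\cU$ its matrix has exactly one non-zero entry in each row and column, and that entry is a unit. So it is a Frobenius form there, and $\ov\nu(y)m=my$. Write $\beta_j=w\alpha$, where $w$ is the product of the first $j-1$ reflections in the reduced expression and $\alpha$ is simple. Then $\sum_{i<j}\beta_i=\rho-w\rho$, so
$$\sum_{i>j}\beta_i-\sum_{i<j}\beta_i=w(2\rho-\alpha)$$
is orthogonal to $\beta_j$, as is also observed in \cite[6.4]{BGS}. Hence $m$ is central in $\gr\cU$ and $\ov\nu$ is the identity.

Lemma \ref{lift}, applied to the Rees algebra, shows that $\Phi$ is a Frobenius form on $\cU$ with $\gr\nu=\ov\nu$. Also $\nu$ preserves weights, since $\Phi$ is homogeneous for the grading by $Q$. No non-zero element has the same weight as one of the generators $E_\alpha,F_\alpha,K_\la$ and a smaller degree. So $\nu$ is the identity. For $\cU^{\geq0}$ the same argument with $m=E^{\bl}$ gives the formulas of Theorem \ref{borel}, and again $\triv\circ\,\nu\neq\triv$.

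\section{Quantised function algebras}
The fibre at the identity is now dual to the small quantum group, so its modular character is read off from a coproduct.

\subsection{Preliminaries}
Keep the notation and hypotheses of \ref{qsetup}, and let $G$ be the simply connected group with Lie algebra $\g$. The Hopf algebra $\cO_\epsilon[G]$ consists of matrix coefficients, which are linear functionals on Lusztig's divided power form of the quantised enveloping algebra. We normalise that form by $K_\alpha^l=1$; the formulas \eqref{coproduct} hold in it. The \emph{small quantum group} $\fu$ is its Hopf subalgebra generated by the $E_\alpha$, $F_\alpha$ and $K_\alpha$. It has basis $F^{\mathbf k}K_\la E^{\mathbf m}$, with $0\leq k_i,m_i<l$ and $\la\in Q/lQ$.

We need three facts. First, $\cO[G]$ is a central Hopf subalgebra of $\cO_\epsilon[G]$ \cite[Proposition 6.4]{DL}. Second, $\cO_\epsilon[G]$ is free of finite rank over it \cite{BGSt}. Third, restriction of functionals identifies the fibre at $1\in G$ with the Hopf algebra $\fu^*$ \cite[III.7.10]{BG}.

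\subsection{The Frobenius extension and its fibres}\label{function}

\begin{theorem}
$\cO_\epsilon[G]$ is a free Frobenius extension of $\cO[G]$, with
$$\nu(f)(x)=f(K_{2\rho}\,x\,K_{2\rho}).$$
The fibre at every $g\in G$ is a Frobenius algebra, with Nakayama automorphism induced by $\nu$. Neither the extension nor its fibre at $1$ is symmetric.
\end{theorem}

\begin{proof}
Give $F^{\mathbf k}K_\la E^{\mathbf m}$ the degree $\sum_i(k_i+m_i)\hgt(\beta_i)$. The part of $\fu$ of degree $d$ is spanned by the words $F_{\alpha_1}\cdots F_{\alpha_r}K_\la E_{\alpha_{r+1}}\cdots E_{\alpha_d}$ with all $\alpha_i$ simple. So by \eqref{coproduct} this is a grading of $\fu$ as a coalgebra. The basis elements of top degree are the $x=F^{\bl}K_\la E^{\bl}$, and for these
$$\Delta x=x\otimes K_{\la-\sigma}+K_{\la+\sigma}\otimes x+(\text{terms with neither factor of top degree}).$$
Let $\ov\Lambda\in\fu^*$ take the coefficient of $F^{\bl}K_\sigma E^{\bl}$. It follows that
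$$\ov\Lambda f=f(1)\,\ov\Lambda,\qquad f\,\ov\Lambda=f(K_{2\sigma})\,\ov\Lambda\qquad(f\in\fu^*).$$
Thus $\ov\Lambda$ is a right integral, and $\mu$ is evaluation at $K_{2\sigma}=K_{-4\rho}$. Proposition \ref{hopf} gives a Frobenius form with
$$\nu^{-1}(f)(x)=f\big(S^2(x)K_{-4\rho}\big)=f(K_{-2\rho}\,x\,K_{-2\rho}).$$
Finally $\mu\neq\triv$, because conjugation by $K_{-4\rho}$ multiplies $E_\alpha$ by $\epsilon^{-4}\neq1$ for a short simple root $\alpha$.
\end{proof}

This completes the proof of Theorem \ref{results}.

\begin{remark}
By \ref{nak}, $\cO_\epsilon[G][z^{-1}]$ is a free Frobenius extension of $\cO[G][z^{-1}]$ for every non-zero $z\in\cO[G]$, and it is not symmetric if $z(1)\neq0$. For $G=SL_n$ the theorem gives $\nu(X_{ij})=\epsilon^{2(n+1-i-j)}X_{ij}$ on the standard generators, in agreement with \cite[8.3]{BGS}.
\end{remark}

\end{document}
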